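\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defnc}[teo]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\de}{\varepsilon}
\newcommand{\Sing}{{\rm Sing}\,}

\begin{document}

\title[A short proof of the confinement theorem]{A short proof of the confinement theorem for complete polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the confinement theorem of Rebelo and Reis for complete polynomial vector fields on $\C^n$. It consists of an inequality for holomorphic functions of one variable, a rescaling and a geometric series, and the resulting bound is uniform in the initial point. As complements, we discuss the choice of the directions of confinement, derive the area version of the theorem, and show that a complete vector field of degree at least~$2$ cannot have only simple singularities at infinity.
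\end{abstract}

\maketitle

\noindent \hspace{1.2cm} {\small AMS-Classification 37F75, 34M05}

\section{Introduction}

This note concerns the confinement theorem of Rebelo and Reis \cite[Theorem~A]{RR}. It asserts that a solution of a complete polynomial vector field, followed along suitable real paths in the time plane, spends only a bounded time away from the singular set. Our proof occupies Section~3 and uses no result of \cite{RR}. Its only tool beyond calculus and the local theory of differential equations is the Weierstrass preparation theorem.

Let $X$ be a polynomial vector field of degree $d\geq 2$ on $\C^n$, with top-degree homogeneous component $X_d$. Let $\cald$ be the associated foliation on $\C P(n)=\C^n\cup\Delta_\infty$, and put
$$
S=(\Sing(\cald)\cap\Delta_\infty)\cup\Sing(X),
$$
where $\Sing(X)$ is the closure in $\C P(n)$ of the zero set of $X$. When $X$ is complete, its flow is denoted by $\Phi:\C\times\C^n\to\C^n$.

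The real paths are defined by a polynomial $P$ of degree $m\geq1$, whose top-degree component we denote by $P_m$. A leaf in $\C^n$ carries the Abelian form $\omega=dP/P$. On a leaf in $\Delta_\infty$, the form $\omega$ is $dP_m/P_m$, computed along an orbit of $X_d$ lying over that leaf. The oriented singular real foliation $\calh^\theta$ is given on each leaf by $\arg\omega=\theta$. Thus $\calh=\calh^0$ follows the steepest ascent of $|P|$. A trajectory arriving at a saddle is continued along any outgoing separatrix. In \cite{RR}, $P$ is the linear form $1/z$, where $z$ is the coordinate transverse to $\Delta_\infty$.

The statement in \cite{RR} presupposes that these foliations exist on every leaf. Accordingly, we call $P$ {\it admissible}\, if $\omega$ is a non-zero meromorphic form on every leaf outside $S$. Explicitly, $P$ is non-constant on the $X$-orbit of each $x\in\C^n\setminus S$, and $P_m$ is non-constant on the $X_d$-orbit of each $x\neq0$ with $[0:x]\notin S$. Time along a path is measured by $|dT|$, as in the estimates of \cite{RR}. In other words, paths in $\C$ are parametrized by arc length.

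\medskip

\noindent {\bf Theorem~A}. {\sl Let $X$ be a complete polynomial vector field of degree $d\geq2$ on $\C^n$, and let the foliations $\calh^\theta$ be defined by an admissible $P$. For every neighborhood $V$ of $S$ in $\C P(n)$ there are constants $C,\nu$ with the following property. Let $p\in\C^n$ with $X(p)\neq0$, let $\theta\in(-\pi/2,\pi/2)$, and let $c:[0,\infty)\to\C$, $c(0)=0$, be the lift by $\Phi(\cdot,p)$ of a semi-trajectory of $\calh^\theta$ issued from $p$. Then
$$
{\rm meas}\,\{t\geq0\;;\;\Phi(c(t),p)\notin V\}\;\leq\;\frac{C}{(\cos\theta)^{\nu}\,(1+|P(p)|)^{(d-1)/m}}\,.
$$}

In particular there is a bound that is independent of $p$ and continuous in $\theta$. The proof applies without change to every path whose angle with $\calh$ stays in $[-|\theta|,|\theta|]$, which is the extension indicated in \cite{RR}.

Admissibility puts no restriction on $X$, and it cannot be left out.

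\begin{prop}\label{choice}
Let $X$ be complete of degree $d\geq2$.
\begin{enumerate}
\item Almost every polynomial of degree $n+1$ is admissible.
\item A linear form $\ell$ is admissible if the hyperplane $\{\ell=0\}$ of $\Delta_\infty$ contains no point of $S$.
\item There is a complete quadratic vector field on $\C^3$ for which the conclusion of Theorem~A fails, at a suitable $p$, for every linear form outside a hyperplane of the dual space.
\end{enumerate}
\end{prop}

The condition in item~(2) is the genericity condition on coordinates in \cite[Sections~3 and~4]{RR}, read for the whole set $S$. It can be met whenever $S\cap\Delta_\infty$ is finite. In \cite[Section~6.1]{RR} the only condition written out is that the hyperplane be non-invariant, and item~(3) shows that this alone is not enough. For an arbitrary $P$, the estimate still holds once $V$ also contains the leaves on which $\calh$ is undefined (Theorem~\ref{main}).

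Two other theorems of \cite{RR} follow quickly. Let $B_\rho\subset\C$ be the disc of radius $\rho$ about $0$, and let ${\rm Meas}$ denote area.

\medskip

\noindent {\bf Theorem~A'}. {\sl With $X,V,p$ as in Theorem~A, the set $W=\{T\in\C\,;\,\Phi(T,p)\in V\}$ has positive lower density in $\C$. Moreover, there is a properly embedded piecewise smooth curve through $0$, bounding an unbounded domain $\mathcal U^+$, such that
$$
\lim_{\rho\to\infty}\frac{{\rm Meas}\,(W\cap\mathcal U^+\cap B_\rho)}{{\rm Meas}\,(\mathcal U^+\cap B_\rho)}=1\,.
$$}

The second assertion is \cite[Theorem~A']{RR} as stated there. Rebelo and Reis add that the curve can be taken orthogonal to $\calh$. We do not prove this refinement.

\medskip

\noindent {\bf Theorem~B}. {\sl Let $X$ be complete of degree $d\geq2$, with singular set of codimension at least~$2$. Then $\cald$ has a singular point in $\Delta_\infty$ at which its linear part, restricted to the tangent space of $\Delta_\infty$, is not invertible.}

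\medskip

Such a point is not simple in the sense of \cite{RR}. Hence \cite[Theorem~B]{RR}, which deduces complete integrability when all singularities at infinity are simple, holds in degree $d\geq2$ because its hypothesis is never satisfied.

\section{Overview of the method and background material}

\subsection{Method and earlier work}

The only earlier proof of Theorem~A known to us is that of \cite{RR}, whose method is surveyed in \cite{Reis}. It starts with a homogeneous vector field and describes the singular points of $\calh$ on $\Delta_\infty$. It then controls the passages of a trajectory near the boundary of an affine chart and estimates a renormalized time-form. A perturbation argument leads from $X_d$ back to $X$. We keep the underlying idea, which is due to Rebelo and Reis: $|P|$ grows geometrically along a trajectory, so the times spent outside $V$ are dominated by a geometric series.

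Here all the intermediate steps are replaced by one observation. Near a point of norm $r$, divide space by $r$ and multiply time by $r^{d-1}$. The restrictions of $P$ to the orbits through points outside $V$ then form a compact family of non-constant holomorphic functions on a disc. In such a family, an ascending path of fixed length raises the modulus by a fixed amount. Regular points, saddles and sources of $\calh$ are treated together, and so are $X$ and $X_d$.

The gain in modulus comes from \L ojasiewicz's method of bounding lengths by a gradient inequality \cite{Loj}. See \cite{Kur, DK} for general and uniform versions, and \cite[Section~5]{Roy} for the length of steepest ascent paths of complex polynomials. In one complex variable the required inequality takes a few lines. It is a relative of Smale's mean value inequality \cite{Smale}.

\subsection{Homogenization and steep paths}

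On $\C^{n+1}$, with coordinates $(x_0,x)$ and Euclidean norm $\|\cdot\|$, consider the usual homogenizations
$$
\hX(x_0,x)=\bigl(0,\;x_0^d\,X(x/x_0)\bigr),\qquad \hP(x_0,x)=x_0^m\,P(x/x_0).
$$
The function $x_0$ is a first integral of $\hX$. The pair $(\hX,\hP)$ restricts to $(X,P)$ on $\{x_0=1\}$ and to $(X_d,P_m)$ on $\{x_0=0\}$. Let $\Psi$ be the local flow of $\hX$ and put $g_\xi(\tau)=\hP(\Psi(\tau,\xi))$. Homogeneity gives, for $r\in\C^\ast$,
\begin{equation}\label{scaling}
\Psi(T,r\xi)=r\,\Psi(r^{d-1}T,\xi),\qquad g_{r\xi}(T)=r^m g_\xi(r^{d-1}T).
\end{equation}
Define
$$
\Sigma=\{[\xi]\in\C P(n)\;;\;g_\xi\text{ is constant}\}.
$$
This is the algebraic set cut out by the homogeneous polynomials $\hX^k\hP$, $k\geq1$. By definition, $P$ is admissible if and only if $\Sigma\subset S$.

\begin{defnc}
Let $f$ be holomorphic on an open subset of $\C$ and let $0<\kappa\leq1$. A path $c$ in this set, parametrized by arc length, is $\kappa$-steep for $f$ if
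$$
\frac{d}{dt}\,|f(c(t))|\;\geq\;\kappa\,|f'(c(t))|\quad\text{for almost every }t.
$$
\end{defnc}

Steepness is preserved when $f$ is multiplied by a constant and when the variable is translated or dilated. A trajectory of $\arg(df/f)=\theta$, with $|\theta|<\pi/2$, is $(\cos\theta)$-steep, since along it
$$
\frac{d}{dt}|f|=|f|\,{\rm Re}\,\frac{f'c'}{f}=|f'|\cos\theta .
$$
If $f$ is entire and non-constant, a maximal semi-trajectory has infinite length. Indeed, one of finite length converges to a point where $f\neq0$. There $\log f={\rm const}+\zeta^k$ in a local coordinate $\zeta$, so the trajectory can be continued.

\section{Steep paths and the proof of Theorem~A}

We begin with the estimate in one variable.

\begin{lema}\label{gain}
Let $g$ be holomorphic near the disc $D=\{|\tau|\leq\de\}$. Suppose that there are $M\geq1$ and $a_1,\dots,a_N\in D$, $N\geq0$, such that
$$
M^{-1}\prod_{i=1}^N|\tau-a_i|\;\leq\;|g'(\tau)|\;\leq\;M\prod_{i=1}^N|\tau-a_i|\qquad(\tau\in D).
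$$
Then $|g|$ increases by at least $\delta\kappa^{N+1}$ along every $\kappa$-steep path $\gamma:[0,\de]\to D$, where $\delta>0$ depends only on $\de,M,N$.
\end{lema}

\begin{proof}
Put $u=|g\circ\gamma|$. This function is Lipschitz. It is strictly increasing because $g'$ has finitely many zeros. If $N=0$, then $u'\geq\kappa/M$ and we are done.

Let $N\geq1$. Given $\tau\in D$, let $a$ be the nearest of the points $a_i$, so that $|\tau-a|^N\leq M|g'(\tau)|$. For $\zeta$ in the segment $[\tau,a]$ we have $|\zeta-a_i|\leq2|\tau-a_i|$ for all $i$, whence $|g'(\zeta)|\leq2^NM^2|g'(\tau)|$. Integration over the segment gives
$$
|g(\tau)-g(a)|\leq 2^NM^{2+1/N}\,|g'(\tau)|^{1+1/N}.
$$
With $\alpha=N/(N+1)$ and $b_i=|g(a_i)|$, it follows that
$$
\min_i\,\bigl|\,|g(\tau)|-b_i\bigr|^{\alpha}\leq B\,|g'(\tau)|,\qquad B=B(M,N).
$$
By steepness, $\kappa\leq B\,u'(t)\sum_i|u(t)-b_i|^{-\alpha}$ for almost every $t$. Therefore
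$$
\kappa\de\leq B\sum_{i=1}^N\int_{u(0)}^{u(\de)}\frac{ds}{|s-b_i|^{\alpha}}\leq 2BN(N+1)\,\bigl(u(\de)-u(0)\bigr)^{1/(N+1)},
$$
which proves the lemma.
\end{proof}

In the next statement $X$ need not be complete and $P$ need not be admissible. Put $h=|x_0|^m+|\hP|$.

\begin{teo}\label{main}
For every open set $V\supset\Sigma$ of $\C P(n)$ there are constants $C,\nu$ with the following property. Let $\psi$ be a non-zero solution of $\hX$ on a domain $\Omega\subset\C$. Let $c:[0,L)\to\Omega$, $L\leq\infty$, be $\kappa$-steep for $\hP\circ\psi$, and suppose that $h_0=h(\psi(c(0)))>0$. Then the set $E=\{t\,;\,[\psi(c(t))]\notin V\}$ satisfies
$$
{\rm meas}\,(E)\leq C\,\kappa^{-\nu}\,h_0^{-(d-1)/m}.
$$
\end{teo}

\begin{proof}
Let $K$ be the compact set of unit vectors $\xi$ with $[\xi]\notin V$. If $\xi^\ast\in K$, then $g_{\xi^\ast}'\not\equiv0$. By the Weierstrass preparation theorem, near $(0,\xi^\ast)$ the function $g_\xi'(\tau)$ is a unit times a monic polynomial in $\tau$ whose roots tend to $0$ as $\xi\to\xi^\ast$. So, on any sufficiently small disc, Lemma~\ref{gain} applies with the same constants to all $g_\xi$ with $\xi$ near $\xi^\ast$. Cover $K$ by finitely many such neighborhoods, and take the largest $\de$, the largest exponent $\nu=N+1$ and the smallest $\delta$. Since the modulus never decreases along a steep path, we obtain:

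\smallskip

\noindent $(\ast)$ {\it For every $\xi\in K$, the function $|g_\xi|$ increases by at least $\delta\kappa^\nu$ along every $\kappa$-steep path of length $\de$ issued from $0$.}

\smallskip

Write $r(t)=\|\psi(c(t))\|$ and $H(t)=h(\psi(c(t)))$. Since $x_0$ is constant along $\psi$, the function $H$ has the same increments as $|\hP\circ\psi\circ c|$, and so is non-decreasing. Also $H\leq Ar^m$, where $A$ is the maximum of $h$ on the unit sphere.

Let $t\in E$, $r=r(t)$ and $\xi=\psi(c(t))/r\in K$, and assume that $t+\de r^{1-d}<L$. By~(\ref{scaling}) we have $\hP(\psi(c(t)+T))=r^mg_\xi(r^{d-1}T)$ for small $T$, and hence along $c$ by continuation. Thus the path
$$
s\longmapsto r^{d-1}\bigl(c(t+r^{1-d}s)-c(t)\bigr),\qquad 0\leq s\leq\de,
$$
is $\kappa$-steep for $g_\xi$. With $\sigma=\delta\kappa^\nu/A$, statement $(\ast)$ yields
\begin{equation}\label{step}
H(t+\de r^{1-d})\;\geq\;H(t)+\delta\kappa^\nu r^m\;\geq\;(1+\sigma)H(t).
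\end{equation}

The set $E$ is closed in $[0,L)$, and we may assume it is not empty. Let $t_0$ be its first point. Given $t_j$, put $r_j=r(t_j)$ and let $t_{j+1}$ be the first point of $E$ not smaller than $t_j+\de r_j^{1-d}$, stopping if there is none. By~(\ref{step}),
$$
Ar_j^m\geq H(t_j)\geq(1+\sigma)^jh_0 .
$$
In particular the $t_j$ do not accumulate in $[0,L)$, so the intervals $[t_j,t_j+\de r_j^{1-d}]$ cover $E$. With $\beta=(d-1)/m>0$, we conclude that
$$
{\rm meas}\,(E)\leq\de\sum_j r_j^{1-d}\leq\de\Bigl(\frac{A}{h_0}\Bigr)^{\beta}\sum_{j\geq0}(1+\sigma)^{-j\beta}.
$$
The last sum is at most $1+1/(\beta\log(1+\sigma))\leq 1+1/\beta+1/(\beta\sigma)$, which is bounded by a constant times $\kappa^{-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may take $V$ open, and then $\Sigma\subset S\subset V$. The map $\psi(T)=(1,\Phi(T,p))$ is an entire solution of $\hX$. The path $c$ is a trajectory of $\arg(df/f)=\theta$ for $f=\hP\circ\psi$. Apply Theorem~\ref{main} with $\kappa=\cos\theta$ and $h_0=1+|P(p)|$.
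\end{proof}

\section{Further applications to complete vector fields}

From now on $X$ is complete of degree $d\geq2$.

\subsection{Completeness at infinity and the choice of $P$}

The first assertion below is a phenomenon of Hartogs type. Compare \cite{For} for the domains of flows on Stein manifolds.

\begin{lema}\label{complete}
The vector field $\hX$ is complete, and $S=\{[\xi]\,;\,\hX(\xi)=0\}$. If $[\xi]\notin S$, then $\xi$ and $\hX(\xi)$ are linearly independent.
\end{lema}

\begin{proof}
Write $\Psi(\tau,\xi)=\sum_kA_k(\xi)\tau^k$, where the $A_k$ are polynomial maps. Fix $x\in\C^n$ and $R>0$. For $|x_0|=1$ the solution
$$
\Psi(\tau,(x_0,x))=\bigl(x_0,\;x_0\,\Phi(x_0^{d-1}\tau,x/x_0)\bigr)
$$
is entire, and it is bounded on $|\tau|\leq R$ by some $M$ independent of $x_0$. Hence $\|A_k(x_0,x)\|\leq MR^{-k}$ for $|x_0|=1$. By the maximum principle this also holds at $x_0=0$. As $R$ is arbitrary, $\hX$ is complete.

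If $\hX(\xi)=\lambda\xi$ with $\xi\neq0$, then $\hX$ restricts to $\lambda s^d\,\partial/\partial s$ on the line $\C\xi$, so completeness forces $\lambda=0$. Now $\hX$ projects to a section $Y$ of $T\C P(n)\otimes\mathcal O(d-1)$ extending $X$. This section vanishes where $\hX(\xi)$ is a multiple of $\xi$, that is, where $\hX(\xi)=0$. Since $X_d\neq0$, it does not vanish identically on $\Delta_\infty$. Its zero set is therefore $\Sing(\cald)\cup\Sing(X)=S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{choice}, item (1)]
Let $\mathcal P$ be the space of forms of degree $m=n+1$ on $\C^{n+1}$. Given $[\xi]\notin S$, choose linear forms $\lambda,\mu$ with $\lambda(\xi)=0$ and $\lambda(\hX(\xi))=\mu(\xi)=1$. Along $\Psi(\tau,\xi)$, the form $\lambda^k\mu^{m-k}$ equals $\tau^k+O(\tau^{k+1})$. So the $n+1$ linear conditions $\hX^k\hP(\xi)=0$, $1\leq k\leq m$, on $\hP\in\mathcal P$ are independent. The pairs $([\xi],\hP)$ satisfying them, with $[\xi]\notin S$, form a complex manifold of dimension $\dim\mathcal P-1$. Its projection to $\mathcal P$ has measure zero and contains every $\hP$ for which $\Sigma\not\subset S$.
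\end{proof}

\begin{coro}\label{meets}
For every $\xi\neq0$, the curve $\tau\mapsto[\Psi(\tau,\xi)]$ meets every neighborhood of $S$.
\end{coro}

\begin{proof}
We may assume that $[\xi]\notin S$. For an admissible $P$, the function $g_\xi$ is entire and non-constant. Apply Theorem~\ref{main} to a semi-trajectory of $\arg(dg_\xi/g_\xi)=0$, of infinite length, issued from a point where $g_\xi\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{choice}, items (2) and (3)]
For item~(2), take $P=\ell$ and let $\Lambda=\{x_0=\ell=0\}\subset\C P(n)$. Suppose that $[\xi]\in\Sigma\setminus S$. Both $x_0$ and $\ell$ are constant on the orbit of $\xi$. Hence the non-constant curve $[\Psi(\cdot,\xi)]$ lies in $\Sigma\cap\Pi$ for some hyperplane $\Pi\supset\Lambda$. The algebraic set $\Sigma\cap\Pi$ has positive dimension, so it meets the hyperplane $\Lambda$ of $\Pi$ at some point $[\eta]$. On the orbit of $\eta$, the functions $x_0$ and $\ell$ are constant and therefore zero. So $[\Psi(\cdot,\eta)]$ stays in the compact set $\Lambda$, which is disjoint from $S$. This contradicts Corollary~\ref{meets}.

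For item~(3), take
$$
X=(1+ix_3)\Bigl(x_1\frac{\partial}{\partial x_1}+x_2\frac{\partial}{\partial x_2}\Bigr)+x_3\frac{\partial}{\partial x_3}\,.
$$
Its flow multiplies $x_3$ by $e^T$ and $(x_1,x_2)$ by $\exp(T+ix_3(e^T-1))$, so $X$ is complete. The set $S$ consists of the origin, the point $[0:0:0:1]$ and the line $\{x_0=x_3=0\}$. Let $\ell=\sum\ell_jx_j$ with $\ell_3\neq0$. Choose $(a,b)\neq(0,0)$ with $\ell_1a+\ell_2b=0$, and put $p=(a,b,1)$. Then $\ell(\Phi(T,p))=\ell_3e^T$, so the trajectory of $\calh$ issued from $p$ lifts to $c(t)=t$. This trajectory remains forever in the compact set
$$
\{[s:a\zeta:b\zeta:1]\;;\;0\leq s\leq1,\ |\zeta|=1\},
$$
whose complement is a neighborhood of $S$.
\end{proof}

\subsection{Areas and singularities at infinity}

\begin{proof}[Proof of Theorem~A']
Take $V$ open. By Corollary~\ref{meets} and compactness of the unit sphere, there are $R,\eta>0$ such that, for every unit vector $\xi$, the set $\{\tau\,;\,[\Psi(\tau,\xi)]\in V\}$ fills a proportion at least $\eta$ of $B_R$. Since $\|(1,\Phi(T,p))\|\geq1$, Formula~(\ref{scaling}) shows that every $T\in\C$ is the center of a disc of radius at most $R$ in which $W$ fills a proportion at least $\eta$. Cover $\overline{B}_\rho$ by finitely many of these discs, and extract disjoint ones whose triples still cover it. This gives
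$$
{\rm Meas}\,(W\cap B_{\rho+R})\geq\frac{\eta}{9}\,{\rm Meas}\,(B_\rho).
$$

In particular, the open set $W$ has infinite area. In each annulus $\{k<|T|<k+1\}$, $k\geq1$, choose finitely many disjoint closed discs contained in $W$ and filling at least half of its area there. Passing through the annuli in order, draw a properly embedded smooth ray from $0$ that meets each disc exactly in a diameter. Thicken the union of the ray and the discs to a domain $\mathcal U^+$ bounded by a single piecewise smooth curve through $0$, adding area at most $2^{-k}$ in $\{k\leq|T|\leq k+1\}$. Then $\mathcal U^+$ has infinite area while $\mathcal U^+\setminus W$ has finite area, and the limit follows.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We have $n\geq2$, since a complete polynomial vector field on $\C$ has degree at most~$1$. The section $Y$ from the proof of Lemma~\ref{complete} has no divisor of zeros, so it generates $\cald$. It is tangent to $\Delta_\infty$ and restricts to a section of $T\Delta_\infty\otimes\mathcal O(d-1)$. If the theorem failed, all zeros of this restriction would be simple. Their number would then be the top Chern number of the bundle, which equals $1+d+\dots+d^{n-1}$ by the Euler sequence. By Lemma~\ref{complete}, these points are exactly the common zeros in $\C P(n-1)$ of the components of $X_d$. By B\'ezout's theorem, a finite set defined by forms of degree $d$ in $\C P(n-1)$ has at most $d^{n-1}$ points. This is a contradiction.
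\end{proof}

\section{Appendix: two problems}

\noindent $\bullet$ {\bf Density in the whole plane}. Does the set $W$ of Theorem~A' always have density one in $\C$? Our argument gives only a positive lower bound, independent of $p$.

\noindent $\bullet$ {\bf Linear forms adapted to one orbit}. In item~(3) of Proposition~\ref{choice}, the point $p$ depends on $\ell$. If no linear form is admissible and $p$ is fixed first, are the trajectories issued from $p$ confined for almost every $\ell$? Theorem~\ref{main} settles the case of trajectories whose closure avoids $\Sigma\setminus S$.

\end{document}
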